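# Ground states of the Weinberg–Salam model in a magnetic field: phase diagram and hexagonal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardner and Sigal constructed electroweak vortex lattices with one flux quantum per cell, for fields $b$ slightly above $M_W^2/e$. We study global minimizers for every field, period lattice and flux. If $M_H\ge M_Z$, they are inhomogeneous exactly when $M_W^2<eb<M_H^2$. If $M_H>M_Z$, the hexagonal lattice is asymptotically optimal among all periodic configurations at both ends of this interval. Near the lower end, the Gardner–Sigal solutions are global minimizers on their tori, and the hexagonal one is the unique minimizer among configurations with a bounded number of flux quanta per cell. If $M_H\le M_Z$, we compute the minimal energy exactly.

## 1. Setting and results

### The model

Use units with $M_W=1$, and put
$$z=M_Z^2>1,\qquad t=z-1,\qquad h=M_H^2,\qquad \beta=eb .$$
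Physically, $z\approx1.3$ and $h\approx2.4$.

Let $T=\mathbb R^2/\mathcal L$ carry a Hermitian bundle of rank two and degree $n\ge1$. A *state* is a unitary connection $D=\partial-i\mathcal A$ together with a section $\phi$, both of class $W^{1,2}$. States are the gauge-periodic configurations with $n$ flux quanta per cell. Write
$$B=i[D_1,D_2],\qquad Y=\operatorname{tr}B,\qquad \rho=|\phi|^2 .$$
Let $B^\circ$ be the traceless part of $B$, and let $\langle\cdot\rangle$ denote the average over $T$. The average field is $\beta=\langle Y\rangle=2\pi n/|T|$. With the Hilbert–Schmidt norm on matrices, the energy is
$$\mathcal E=\big\langle 2|B^\circ|^2+t^{-1}Y^2+4|D\phi|^2+h(1-\rho)^2\big\rangle. \tag{1}$$
This is $2g^2$ times the Weinberg–Salam energy per unit area, where $\Phi=\varphi_0\phi$, $\mathcal A=\frac g2V^a\tau_a+\frac{g'}2X$, $M_W^2=g^2\varphi_0^2/2$ and $M_H^2=2\lambda\varphi_0^2$.

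A *solution* is a critical point of $\mathcal E$. A *ground state* is a global minimizer for given $\mathcal L$ and $n$. There are two homogeneous solutions:

* the *broken vacuum* $\rho=1$, $D\phi=0$, $Y=\beta$, with energy $\mathcal E_{\rm br}=z\beta^2/t$;
* the *symmetric vacuum* $\phi=0$, $B=\frac\beta2I$, with energy $\mathcal E_{\rm sym}=\beta^2/t+h$.

Write $x^\perp=(-x_2,x_1)$ and $x\wedge y=x^\perp\cdot y$. A symmetric vacuum is given by $\mathcal A=\frac\beta4x^\perp$, with transition matrices $e^{i\beta s_1\wedge x/4}\tau_1^n$ and $e^{i\beta s_2\wedge x/4}\tau_3$ along a basis $s_1,s_2$ of $\mathcal L$. Here $\tau_a$ are the Pauli matrices.

### Previous results

Ambjørn and Olesen [AO] predicted a vortex phase followed by symmetry restoration, and found the Bogomolny equations for $h=z$. In that self-dual case, periodic solutions were constructed by Spruck and Yang [SY], with extensions in [BT, BD]. Formal expansions near the two critical fields appear in [MT, T].

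For $h\ne z$, the best rigorous results I know are those of Gardner and Sigal [GS]:

* The broken vacuum is linearly stable for $\beta<1$ and unstable for $\beta>1$.
* For $h>z$, $n=1$ and $0<\beta-1\ll1$, there is a nearby inhomogeneous solution of lower energy.
* The best shape among these solutions tends to the hexagonal one as $\beta\downarrow1$. This step uses numerical work from [MT].

They list the stability of these solutions, and existence far above the threshold, as open problems.

### New results

**Theorem 1 (phase diagram).** Let $h\ge z$. For every $\mathcal L$ and every $n\ge1$, ground states exist and are smooth solutions.

1. If $\beta\le1$, the ground states are exactly the broken vacua.
2. If $1<\beta<h$, every ground state has $\mathcal E<\min(\mathcal E_{\rm br},\mathcal E_{\rm sym})$ and is inhomogeneous: $\rho$ and $Y$ are not both constant.
3. If $\beta\ge h$, the ground states are exactly the symmetric vacua.

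Let $E(\beta)$ be the infimum of $\mathcal E$ over all states with average field $\beta$, for all $\mathcal L$ and $n$. Let $E_{\rm hex}(\beta)$ be the minimum for $n=1$ and $\mathcal L$ hexagonal. Let $\Lambda$ be the hexagonal lattice of covolume $2\pi$, and set
$$K(k)=\frac1{|k|^2+z}-\frac1{|k|^2+h},\qquad \Theta(\Gamma)=\sum_{k\in\Gamma}K(k)e^{-|k|^2/2},\qquad \vartheta(s)=\sum_{k\in\Lambda}e^{-s|k|^2},$$
$$\kappa_1=t/z+\Theta(\Lambda),\qquad \kappa_2=t+(h-z)\vartheta(1).$$

**Theorem 2 (hexagonal optimality among all periodic states).** Let $h>z$. Both $E(\beta)$ and $E_{\rm hex}(\beta)$ have the expansions
$$\mathcal E_{\rm br}-\frac{(\beta-1)^2}{\kappa_1}(1+o(1))\quad(\beta\downarrow1),\qquad\quad \mathcal E_{\rm sym}-\frac{(h-\beta)^2}{\kappa_2}(1+o(1))\quad(\beta\uparrow h).$$

**Theorem 3 (stability and exact hexagonal order).** Let $h>z$.

(a) Let $n=1$, fix a lattice shape, and let $\beta-1>0$ be small. The ground state is unique up to gauge transformations and translations. Every solution in a fixed small $W^{1,2}$ neighbourhood of the broken vacuum is a broken vacuum or a ground state. In particular, the solutions of [GS] are global minimizers, hence energetically stable.

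(b) For every $n_0$ there is $\beta_0>1$ with the following property for $1<\beta<\beta_0$. Among all states with average field $\beta$ and $n\le n_0$, on all lattices, the one-flux hexagonal solution is the only minimizer, up to gauge transformations and rigid motions.

**Theorem 4 (light Higgs).** Let $0<h\le z$ and $\mu=\sqrt{h/z}$. Then
$$E(\beta)=\begin{cases}\mathcal E_{\rm br},&\beta\le\mu,\\ \frac zt(2\mu\beta-\mu^2),&\mu\le\beta\le z\mu,\\ \mathcal E_{\rm sym},&\beta\ge z\mu.\end{cases}$$

For $h<z$, the broken vacuum therefore ceases to be minimal before it becomes linearly unstable. So the hypothesis $h\ge z$ in Theorem 1 is sharp.

I do not prove that $\beta_0$ is independent of $n_0$, and I do not identify the optimal pattern in the middle of the interval $(1,h)$.

### Results used

We use standard elliptic theory and two theorems of Uhlenbeck [U].

**(U1)** On a closed surface, a sequence of $W^{1,2}$ connections with curvature bounded in $L^2$ has a subsequence that converges weakly in $W^{1,2}$ after gauge transformations.

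**(U2)** On a disc, a connection with small $L^2$ curvature has a gauge in which $\operatorname{div}\mathcal A=0$ and $\|\mathcal A\|_{W^{1,2}}\le C\|B\|_{L^2}$.

Theorems 2 and 3(b) also use the following result from a recent preprint of OpenAI [O, Theorem 1.2].

**(G)** For every hexagonal lattice and every $s>0$, there is a real radial Schwartz function $g\le e^{-s|\cdot|^2}$ with $\hat g\ge0$. It equals $e^{-s|\cdot|^2}$ at the nonzero lattice points, and $\hat g$ vanishes at the nonzero points of the dual lattice.

Di Fratta–Slastikov [DS] and Cheng [C] used (G) to determine the Abrikosov constant of the scalar lowest Landau level. Section 4 adapts their argument to the nonlocal and two-component problems that arise here.

## 2. Preliminaries

### Existence and regularity

Along a minimizing sequence, $B$ and $D\phi$ are bounded in $L^2$ and $\phi$ is bounded in $L^4$. By (U1), we may assume that $(\mathcal A,\phi)$ converges weakly in $W^{1,2}$ and strongly in $L^4$. The limit is a ground state by lower semicontinuity.

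In the gauge (U2), the field equations express $\Delta(\mathcal A,\phi)$ as a cubic polynomial in the fields, plus terms bilinear in the fields and their first derivatives. The right side lies in $L^{3/2}$, and bootstrapping gives smoothness.

The Higgs equation $D^*D\phi=\frac h2(1-\rho)\phi$ implies
$$\Delta\rho=2|D\phi|^2-h\rho(1-\rho). \tag{2}$$
By the maximum principle, $\rho\le1$.

For $\rho\le 1$, equation (2) bounds $D\phi$ in $L^2_{\rm loc}$. Applying (U2) on small discs and bootstrapping again gives:

**(R)** If solutions on an open set have $\rho\le1$ and curvature bounded in $L^2$, then $\phi$, $B$ and all their covariant derivatives are uniformly bounded on compact subsets.

### Bogomolny identities

Write $D_\pm=D_1\pm iD_2$, and similarly for other derivatives. Then $D_\pm^*D_\pm=D^*D\mp B$. Since $|(\phi\phi^*)^\circ|^2=\rho^2/2$, completing squares as in [AO] gives, for every $\mu>0$,
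$$\mathcal E=\frac zt(2\beta\mu-\mu^2)+\Big\langle Q_\mu+\frac{(Y+t\mu\rho-z\mu)^2}t+4(1-\mu)|D\phi|^2+(h-z\mu^2)(1-\rho)^2\Big\rangle, \tag{3}$$
where
$$Q_\mu=4\mu|D_+\phi|^2+2|B^\circ+\mu(\phi\phi^*)^\circ|^2 .$$
Put $u=\rho-1$ and $y=Y-1+tu$. The case $\mu=1$ can be written in two ways:
$$\mathcal E=\mathcal E_{\rm br}-\tfrac zt(\beta-1)^2+\langle d_1\rangle,\qquad d_1=Q_1+t^{-1}y^2+(h-z)u^2, \tag{4}$$
$$\mathcal E=\mathcal E_{\rm sym}+2(\beta-h)\langle\rho\rangle+\langle d_2\rangle,\qquad d_2=Q_1+t^{-1}(Y-\beta+t\rho)^2+(h-z)\rho^2. \tag{5}$$

### Unitary gauge

Where $\phi\ne0$, split the bundle as $\phi^\perp\oplus\mathbb C\phi$ and write
$$\phi=\binom0f,\qquad \mathcal A=\begin{pmatrix}a+c&w\\ \bar w&c\end{pmatrix},\qquad \psi=\frac{w_1-iw_2}{\sqrt2},\qquad p=\frac{w_1+iw_2}{\sqrt2}.$$
The function $f>0$ and the one-form $c$ are gauge invariant. If $\phi$ has no zeros, $\psi$ and $p$ are sections of a line bundle of degree $n$ with connection $\nabla=\partial-ia$. With $q=|\psi|^2-|p|^2$, one computes
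$$B_{11}-B_{22}=\operatorname{curl}a-2q,\qquad B_{12}=\tfrac i{\sqrt2}(\nabla_+\psi-\nabla_-p),\qquad Y=\operatorname{curl}(a+2c).$$
Therefore
$$\begin{aligned}\mathcal E=\big\langle&(\operatorname{curl}a-2q)^2+2|\nabla_+\psi-\nabla_-p|^2+t^{-1}Y^2\\&+4|\partial f|^2+4f^2(|c|^2+|\psi|^2+|p|^2)+h(1-f^2)^2\big\rangle.\end{aligned} \tag{6}$$

Finally, suppose a connection $\nabla$ on a bundle of degree $n$ has constant positive scalar curvature. Then $\ker\nabla_-=0$, so $\dim\ker\nabla_+=n$ by Riemann–Roch.

## 3. Proofs of Theorems 1 and 4

**Lemma 5.** A solution with $\phi\not\equiv0$ for which $\rho$ and $Y$ are constant is a broken vacuum.

*Proof.* The unitary gauge is global. Varying $c$ in (6) gives $c=0$, so $\operatorname{curl}a=\beta$. Varying $f$ gives
$$|\psi|^2+|p|^2=\tfrac h2(1-f^2)=:\kappa .$$
If $\kappa=0$, we are done. Suppose $\kappa>0$.

The first component of the Higgs equation is $\nabla_1w_1+\nabla_2w_2=0$. This says that $\nabla_+\psi=-\nabla_-p=:G$. Varying $a$ in (6) now gives
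$$\partial_+q=-2G\bar\psi-2\bar Gp .$$
Since $q=\kappa-2|p|^2$, we get $G\bar\psi=\partial_+|p|^2-\bar Gp$. The fields are smooth, so $|G||\psi|\le C|p|$. Also $|G||p|\le C|p|$. As $\kappa>0$, it follows that $|G|\le C|p|$.

Thus $\nabla_-p=\omega p$ for a bounded function $\omega$. Solve $\partial_-\sigma=\omega-\langle\omega\rangle$ with $\sigma\in W^{1,4}(T)$. Then
$$(\nabla_--\langle\omega\rangle)(e^{-\sigma}p)=0 .$$
The constant $\langle\omega\rangle$ can be absorbed by adding a constant real one-form to $a$. This leaves the curvature $\beta>0$ unchanged, so $p=0$.

Now $\psi$ is a nowhere vanishing section of a line bundle of degree $n\ge1$, which is impossible. ∎

**Proof of Theorem 1.** Let $\beta\le1$, and take $\mu=\beta$ in (3). All terms in the average are nonnegative, so $\mathcal E\ge\mathcal E_{\rm br}$. Equality forces $Y+t\beta\rho=z\beta$, and hence $\langle\rho\rangle=1$. Since $\rho\le1$, we get $\rho=1$ and $Y=\beta$. Then $D\phi=0$ by (2).

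Let $\beta\ge h$. By Jensen's inequality,
$$\langle d_2\rangle\ge t\langle\rho\rangle^2+(h-z)\langle\rho^2\rangle. \tag{7}$$
So (5) gives $\mathcal E\ge\mathcal E_{\rm sym}$, with equality exactly when $\phi=0$ and $B=\frac\beta2I$.

Let $1<\beta<h$. Perturb the broken vacuum by $\psi\in\ker\nabla_+$. By (6),
$$\mathcal E=\mathcal E_{\rm br}-4(\beta-1)\langle|\psi|^2\rangle+4\langle|\psi|^4\rangle .$$
Perturb the symmetric vacuum by $\phi\in\ker D_+$. By (1),
$$\mathcal E=\mathcal E_{\rm sym}-2(h-\beta)\langle\rho\rangle+h\langle\rho^2\rangle .$$
Small nonzero perturbations show that ground states have lower energy than both vacua. States with $\phi\equiv0$ have energy at least $\mathcal E_{\rm sym}$. Lemma 5 completes the proof. ∎

**Proof of Theorem 4.** For $\beta\le\mu$, use (3) with parameter $\beta$. For $\beta\ge\mu$, use (3) with parameter $\mu$ and Jensen's inequality:
$$\mathcal E\ge\tfrac zt(2\beta\mu-\mu^2)+t^{-1}(\beta-z\mu)_+^2 .$$
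This is the stated lower bound. The vacua attain it in the two outer ranges.

In the middle range, write $\beta=\sigma\mu+(1-\sigma)z\mu$ with $0<\sigma<1$. Take a square torus of side $L$, with $\beta L^2\in2\pi\mathbb N$. Divide it into strips of widths $\sigma L$ and $(1-\sigma)L$. Choose a diagonal connection whose curvature is
$$\operatorname{diag}(\mu,0)\ \text{ on the first strip},\qquad \operatorname{diag}\big(\tfrac{z\mu}2-\gamma,\tfrac{z\mu}2+\gamma\big)\ \text{ on the second}.$$
Here $\gamma=O(L^{-2})$ is chosen so that both fluxes lie in $2\pi\mathbb Z$.

After adding a constant one-form, the second line bundle has a parallel unit section on the first strip. Let $\phi$ be this section, cut off within distance one of the edges. Then
$$\mathcal E=\sigma\,\mathcal E_{\rm br}(\mu)+(1-\sigma)\,\mathcal E_{\rm sym}(z\mu)+O(1/L)=\tfrac zt(2\beta\mu-\mu^2)+O(1/L).$$
Let $L\to\infty$. ∎

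From now on, $h>z$.

## 4. The lowest Landau level

Let $\nabla$ be a connection of curvature $I$ over a torus, and let $\Gamma=\{k:k\cdot\mathcal L\subset2\pi\mathbb Z\}$. Let $P$ be the orthogonal projection onto $\mathcal H=\ker\nabla_+$. Norms, Fourier coefficients and the inner product $(\cdot,\cdot)$ use the normalized measure. The inner product is antilinear in its first slot.

For $k\in\Gamma$, the magnetic translation $U_k=\exp(ik\cdot x+k\wedge\nabla)$ is unitary, commutes with $\nabla$, and covers translation by $k^\perp$. The canonical commutation relations give
$$U_kU_l=e^{ik\wedge l/2}U_{k+l},\qquad Pe^{ik\cdot x}P=e^{-|k|^2/4}U_kP .$$
Hence, for $\psi\in\mathcal H$,
$$\big\langle e^{ik\cdot x}|\psi|^2\big\rangle=e^{-|k|^2/4}(\psi,U_k\psi). \tag{8}$$
If $\dim\mathcal H=1$, then $|(\psi,U_k\psi)|=\|\psi\|^2$ for every $k\in\Gamma$.

In the rest of this section, the bundle is a line bundle of degree $n$. The case $r=1$, $s=\frac12$ of the next lemma is due to [DS, C].

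**Lemma 6.** Let $\gamma\ge0$ be an operator on $\mathcal H$ of rank at most $r$. For every $s>0$,
$$\sum_{k\in\Gamma}e^{-s|k|^2}|\operatorname{tr}\gamma U_k|^2\ge\vartheta(rs)(\operatorname{tr}\gamma)^2 .$$

*Proof.* Normalize $\operatorname{tr}\gamma=1$. Put $S(k)=|\operatorname{tr}\gamma U_k|^2$ and $S'(l)=\operatorname{tr}(\gamma U_l\gamma U_l^*)$. Then $S'\ge0$ and $S'(0)\ge1/r$.

The lattice $\Gamma$ has covolume $2\pi/n$, and $U_lU_kU_l^*=e^{il\wedge k}U_k$. Hence $\operatorname{tr}U_k=0$ for $k\notin n\Gamma$. Representatives of $\Gamma/n\Gamma$ therefore give an orthogonal basis of $\operatorname{End}\mathcal H$, and $U_k$ is scalar for $k\in n\Gamma$. Expanding $\gamma$ in this basis gives
$$S'(l)=\frac1n\sum_{k\in\Gamma/n\Gamma}S(k)e^{il\wedge k}.$$
For a Schwartz function $g$, let $\tilde g(l)=\frac1{2\pi}\int g(k)e^{ik\wedge l}dk$. Poisson summation yields $\sum_\Gamma gS=\sum_\Gamma\tilde gS'$.

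Take $g$ from (G) for the lattice $\sqrt r\Lambda$. Then
$$\sum_{k\ne0}e^{-s|k|^2}S(k)\ge\sum_\Gamma\tilde gS'-g(0)\ge\frac{\tilde g(0)}r-g(0)=\vartheta(rs)-1 .$$
The last equality is Poisson summation on $\sqrt r\Lambda$. ∎

Define $\mathcal K(N)=\sum_{k\in\Gamma}K(k)|\hat N(k)|^2$. The electroweak kernel is a positive mixture of Gaussians:
$$K(k)e^{-|k|^2/2}=\int_{1/2}^\infty e^{-s|k|^2}\omega(s)\,ds,\qquad \omega(s)=e^{-z(s-1/2)}-e^{-h(s-1/2)}>0. \tag{9}$$
By (8), for $\psi\in\mathcal H$,
$$\mathcal K(|\psi|^2)=\Theta(\Lambda)\|\psi\|^4+\int_{1/2}^\infty R_s(\psi)\,\omega(s)\,ds, \tag{10}$$
where
$$R_s(\psi)=\sum_{k\in\Gamma}e^{-s|k|^2}|(\psi,U_k\psi)|^2-\vartheta(s)\|\psi\|^4 .$$
Lemma 6 shows that $R_s\ge0$. With $r=2$ and $s=\frac12$, it also gives
$$\langle|\Psi|^4\rangle\ge\vartheta(1)\langle|\Psi|^2\rangle^2\qquad(\Psi\in\mathcal H\oplus\mathcal H). \tag{11}$$

Next we treat equality in (10). Cheng [C] proves analogous statements for the single value $s=\frac12$, using a quantitative form of (G). Here a continuum of values of $s$ is available, which allows an elementary proof. As in [C], part (b) linearizes the overlaps that must vanish.

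**Lemma 7.** Suppose $\psi\in\mathcal H\setminus\{0\}$ and $R_s(\psi)=0$ for all $s>\frac12$.

(a) After a rotation of $\Lambda$, we have $\Lambda\subset\Gamma$, and $\psi$ is an eigenvector of $U_\lambda$ for every $\lambda\in\Lambda$.

(b) If $\xi\in\mathcal H$ and $\frac{d^2}{d\sigma^2}R_s(\psi+\sigma\xi)|_{\sigma=0}=0$ for all $s>\frac12$, then $\xi\in\mathbb C\psi$.

*Proof.* (a) Normalize $\|\psi\|=1$ and put $S(k)=|(\psi,U_k\psi)|^2$. Let $r_1$ be the minimal length in $\Lambda$, so $r_1^2=4\pi/\sqrt3$. By uniqueness of Dirichlet series, the mass of $S$ on each circle about $0$ equals the number of points of $\Lambda$ on that circle. Thus $S$ has mass $6$ on $|k|=r_1$, and
$$S(k)=0\quad\text{if }0<|k|<r_1\ \text{ or }\ r_1<|k|<\sqrt3\,r_1. \tag{12}$$

Take $k_1$ with $|k_1|=r_1$ and $S(k_1)>0$. Divide the circle into six half-open arcs of angle $\pi/3$, the first starting at $k_1$. By (12), the vectors $U_k\psi$ with $k\in\Gamma$ in any one arc are orthonormal. By Bessel's inequality, each arc has mass at most one, and hence exactly one. Therefore
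$$\psi=\sum_{j=1}^m c_jU_{k_j}\psi,\qquad c_j\ne0,$$
where $k_1,\dots,k_m$ are the points of the first arc with $S>0$.

Suppose $m\ge2$, and put $l=k_2-k_1$. For $j\ge2$,
$$|l+k_j|^2=r_1^2+2(k_2-k_1)\cdot(k_j-k_1)\in(r_1^2,3r_1^2).$$
So (12) gives $0=(\psi,U_l\psi)=c_1(\psi,U_lU_{k_1}\psi)$. This contradicts $S(k_2)>0$.

Thus $m=1$ and $S(k_1)=1$. Since $k_1$ was arbitrary, $S=1$ at six points of the circle, separated by angles at least $\pi/3$. They form a regular hexagon. The equality $S(k)=1$ means that $\psi$ is an eigenvector of $U_k$, which proves (a).

(b) Put $A(k)=(\xi,U_k\psi)$ and $A'(k)=(\psi,U_k\xi)$. For $0<|k|<r_1$, the second derivative of the squared overlap is $2|A(k)+A'(k)|^2$. Uniqueness of Dirichlet series gives $A(k)+A'(k)=0$ for these $k$.

If $U_\lambda\psi=c_\lambda\psi$, then
$$A(k+\lambda)=c_\lambda e^{-ik\wedge\lambda/2}A(k),\qquad A'(k+\lambda)=c_\lambda e^{ik\wedge\lambda/2}A'(k).$$
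A point of an equilateral triangle of side $r_1$, other than a vertex, is at distance less than $r_1$ from all three vertices. So every nonzero class in $\Gamma/\Lambda$ contains points $k,k+\lambda_1,k+\lambda_2$ of length less than $r_1$, where $\lambda_1,\lambda_2$ is a basis of $\Lambda$. It follows that
$$A(k)(1-e^{ik\wedge\lambda_j})=0\qquad(j=1,2).$$
Since $k\notin\Lambda$ and $\Lambda$ has covolume $2\pi$, we get $A(k)=0$.

Thus $\xi\perp U_k\psi$ for all $k\in\Gamma\setminus\Lambda$. These vectors are orthogonal to $\psi$ by (12). Together with $\psi$ they span $\mathcal H$, because the $U_k$ span $\operatorname{End}\mathcal H$. Hence $\xi\in\mathbb C\psi$. ∎

We also need local versions of (10) and (11), obtained by cutoff and projection as in [DS]. Let $\Omega$ be an open square of large side $L$, with $L^2\in2\pi\mathbb N$. Let $\Omega'$ consist of its points at distance at least $\sqrt L$ from the boundary. Choose $0\le\chi\le1$ supported in $\Omega'$, with
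$$|\partial\chi|+|\partial^2\chi|\le CL^{-1/2},\qquad \|1-\chi^2\|_2\le CL^{-1/4}.$$
Functions supported in $\Omega'$ are regarded as functions on the square torus of side $L$. Constants $C$ do not depend on $L$.

**Lemma 8.** Let $\nabla=\partial-\frac i2x^\perp$. Suppose $\nabla_+\Psi=0$ near $\Omega'$ and $\|\Psi1_{\Omega'}\|_4\le C$. Put $N'=\chi^2|\Psi|^2$. Then
$$\mathcal K(N')\ge\Theta(\Lambda)\langle N'\rangle^2-CL^{-1/2}\quad\text{if $\Psi$ is scalar},$$
$$\langle N'^2\rangle\ge\vartheta(1)\langle N'\rangle^2-CL^{-1/2}\quad\text{if $\Psi$ is $\mathbb C^2$-valued}.$$

*Proof.* On the torus,
$$1-P=\nabla_+^*(\nabla^*\nabla+1)^{-1}\nabla_+ .$$
The resolvent is a contraction on $L^4$ by the diamagnetic inequality. Elliptic estimates on unit discs then give
$$\|(1-P)\chi\Psi\|_4\le C\|\nabla_+(\chi\Psi)\|_4\le CL^{-1/2}.$$
Hence $\|N'-|P\chi\Psi|^2\|_2\le CL^{-1/2}$. Apply (10) or (11) to $P\chi\Psi$, and use that $K$ is bounded. ∎

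## 5. Energy estimates uniform in the period

### The lower critical field

Put $\nu=z/t-1/\kappa_1>0$.

**Lemma 9.** Consider a sequence of solutions on arbitrary tori, lifted to the plane. Suppose $\delta_j:=\langle d_1\rangle_\Omega^{1/2}$ is positive and tends to zero. Then
$$\limsup_j\ \delta_j^{-1}\langle Y_j-1\rangle_\Omega\le\nu^{-1/2}+CL^{-1/4}.$$
If the solutions have nonzero periods whose lengths tend to zero, then $\nu$ can be replaced by $z/t$.

*Proof.* We pass to subsequences freely.

*Step 1: a linear relation in the limit.* The curvatures are bounded in $L^2(\Omega)$, and $\rho_j\to1$ in $L^2$. By (R), $\rho_j\to1$ locally uniformly. So the unitary gauge is available on each smaller square for large $j$. Put
$$v=(\partial_1\log f+c_2,\ \partial_2\log f-c_1),\qquad M=\operatorname{curl}a-2q-\rho .$$
The formulas of Section 2 give
$$Q_1=8\rho|p|^2+4\rho|v|^2+M^2+2|\nabla_+\psi-\nabla_-p|^2, \tag{13}$$
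$$2q=y-M-2\operatorname{div}v+\Delta\log\rho-zu. \tag{14}$$
Thus $\delta_j^{-1}(v_j,M_j,y_j,u_j)$ converges weakly in $L^2_{\rm loc}$ to some $(\bar v,\bar M,\bar y,\bar u)$ with
$$\big\langle4|\bar v|^2+\bar M^2+t^{-1}\bar y^2+(h-z)\bar u^2\big\rangle_\Omega\le1. \tag{15}$$
For $y_j$ and $u_j$, the weak convergence holds in $L^2(\Omega)$. Also $\delta_j^{-1}\log\rho_j\rightharpoonup\bar u$ and $p_j=O(\delta_j)$ in $L^2_{\rm loc}$.

Set $\Psi_j=(2/\delta_j)^{1/2}\psi_j$. By (14), in the sense of distributions,
$$|\Psi_j|^2\to N:=\bar y-\bar M-2\operatorname{div}\bar v+(\Delta-z)\bar u. \tag{16}$$
In particular, $\Psi_j$ is bounded in $L^2_{\rm loc}$.

*Step 2: the limit lies in the lowest Landau level.* We have $\operatorname{curl}a_j=M_j+2q_j+\rho_j\to1$ in $L^1_{\rm loc}$. By (R), $\operatorname{curl}a_j=Y_j-2\operatorname{curl}c_j$ is locally bounded with all derivatives. In the radial gauge, therefore, $a_j\to\frac12x^\perp$ smoothly on compact sets.

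By (13), $\nabla_+\Psi_j\to0$ in $H^{-1}_{\rm loc}$. Hence $\partial_+\Psi_j$ is precompact in $H^{-1}_{\rm loc}$, and ellipticity makes $\Psi_j$ precompact in $L^2_{\rm loc}$. Its limit satisfies $\nabla_+\Psi=0$ and $|\Psi|^2=N$.

For each $x_0$, the function $Ne^{|x-x_0|^2/2}$ is the squared modulus of a holomorphic function. So $N(x_0)\le C(\zeta*N)(x_0)$ for a fixed smooth bump $\zeta$ supported in the unit disc. By (15) and (16),
$$\int_{\{\operatorname{dist}(x,\partial\Omega)>1\}}N^2\le CL^2. \tag{17}$$
Thus Lemma 8 applies to $N'=\chi^2N$.

*Step 3: Fourier modes.* Put
$$y'=\chi^2\bar y,\quad u'=\chi^2\bar u,\quad v'=\chi^2\bar v+\bar u\,\partial\chi^2,\quad M'=\chi^2\bar M-2\bar v\cdot\partial\chi^2-\bar u\,\Delta\chi^2 .$$
On the torus,
$$N'=y'-M'-2\operatorname{div}v'+(\Delta-z)u'.$$
The quadratic form in (15), evaluated on the primed fields, is at most $1+CL^{-1/2}$.

By Cauchy–Schwarz, a mode $k\ne0$ contributes at least $K(k)|\hat N'(k)|^2$ to this form, because
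$$t+1+|k|^2+\frac{(|k|^2+z)^2}{h-z}=\frac1{K(k)} .$$
Denote the means of the primed fields by a subscript $0$, and put $\ell=y_0-tu_0$. Then $M_0=\ell-u_0-N_0$. The zero mode contributes at least
$$\frac zt\ell^2-2\ell N_0+N_0^2+2N_0u_0+hu_0^2\ \ge\ \frac zt\ell^2-2\ell N_0+\Big(1-\frac1h\Big)N_0^2 .$$
Since $1-1/h=t/z+K(0)$, summing over the modes gives
$$1+CL^{-1/2}\ge\frac zt\ell^2-2\ell N_0+\frac tzN_0^2+\mathcal K(N'). \tag{18}$$
By Lemma 8,
$$1+CL^{-1/2}\ge\tfrac zt\ell^2-2\ell N_0+\kappa_1N_0^2\ge\nu\ell^2 .$$
Finally, $\delta_j^{-1}\langle Y_j-1\rangle_\Omega\to\langle\bar y-t\bar u\rangle_\Omega=\ell+O(L^{-1/4})$. This proves the first claim.

*Step 4: short periods.* If there are periods tending to zero, $N$ is constant in one direction. Suppose $N\not\equiv0$. Its zeros are isolated, so it has none, and $\Delta\log N=-2$. Thus $N$ is a multiple of $e^{-(x'-x_0')^2}$, where $x'$ is the transverse coordinate.

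Let $N_*=\max_{\Omega'}N$. Then $N\ge N_*/C$ on a rectangle of size $1\times\frac12\sqrt L$ inside the domain of (17). So $N_*\le CL^{3/4}$. Integrating the Gaussian gives $N_0\le CN_*/L\le CL^{-1/4}$, a bound which is trivial if $N\equiv0$. Now (18) yields $\frac zt\ell^2\le1+CL^{-1/4}$. ∎

**Lower bound in Theorem 2 as $\beta\downarrow1$.** Fix $\eta>0$ and choose $L$ large. We claim that every solution satisfies, on every translate of $\Omega$,
$$\langle Y-1\rangle_\Omega\le(\nu^{-1/2}+\eta)\langle d_1\rangle_\Omega^{1/2}+C_\eta\langle d_1\rangle_\Omega .$$
For small $\langle d_1\rangle_\Omega$, this follows from Lemma 9 by contradiction. Otherwise it follows from $|Y-1|\le Cd_1^{1/2}$.

Average over all translates in $T$ and use Jensen's inequality:
$$\beta-1\le(\nu^{-1/2}+\eta)\langle d_1\rangle^{1/2}+C_\eta\langle d_1\rangle .$$
For ground states, (4) gives $\langle d_1\rangle\le\frac zt(\beta-1)^2$. Hence $\langle d_1\rangle\ge(\nu-o(1))(\beta-1)^2$, uniformly in $\mathcal L$ and $n$. Inserting this in (4) gives the lower bound. ∎

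The same argument, with the second part of Lemma 9, gives the following for ground states:
$$\beta\downarrow1\ \text{ and shortest period}\to0\quad\Longrightarrow\quad\mathcal E=\mathcal E_{\rm br}-o\big((\beta-1)^2\big). \tag{19}$$
The upper bound in Theorem 2 as $\beta\downarrow1$ is proved in Section 6.

### The upper critical field

Put $\varepsilon=h-\beta\downarrow0$.

**Lower bound.** Dilate $\Omega$ and $\chi$ by $(h/2)^{-1/2}$, so that Lemma 8 applies at curvature $h/2$. Consider solutions with $\beta_j\to h$ and $0<\delta_j:=\langle d_2\rangle_\Omega^{1/2}\to0$. On $\Omega$,
$$\|\rho_j\|_2+\|D_+\phi_j\|_2+\|B_j-\tfrac{\beta_j}2I\|_2\le C\delta_j .$$
Take a smooth convex domain between $\Omega'$ and $\Omega$, identify it with a disc, and apply (U2) to $D+\frac{i\beta_j}4x^\perp$. In the resulting gauge, $\mathcal A_j\to\frac h4x^\perp$ in $L^4$.

The fields $\Psi_j=\delta_j^{-1/2}\phi_j$ are bounded in $L^4$. They satisfy $\nabla_+\Psi_j\to0$ in $L^2$ for the limiting connection. By ellipticity, a subsequence converges in $L^4$ near $\Omega'$ to a field satisfying the hypotheses of Lemma 8. Hence
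$$\limsup_j\delta_j^{-1}\Big(\langle\rho_j\rangle_\Omega-\vartheta(1)^{-1/2}\langle\rho_j^2\rangle_\Omega^{1/2}\Big)\le CL^{-1/4}.$$
Since $\rho\le Cd_2^{1/2}$, we can average over translates as before. For each $\eta>0$ and all small $\varepsilon$, every solution satisfies
$$\langle\rho\rangle\le\vartheta(1)^{-1/2}\langle\rho^2\rangle^{1/2}+\eta\langle d_2\rangle^{1/2}+C_\eta\langle d_2\rangle .$$

For a ground state, put $m=\langle\rho\rangle$. By (5) and (7), $tm^2\le\langle d_2\rangle\le2\varepsilon m$. So $m=O(\varepsilon)$ and $\langle d_2\rangle=O(\varepsilon^2)$. It follows that $\langle\rho^2\rangle\ge\vartheta(1)m^2-o(\varepsilon^2)$, uniformly in $\mathcal L$ and $n$. Therefore
$$\mathcal E-\mathcal E_{\rm sym}\ge-2\varepsilon m+\kappa_2m^2-o(\varepsilon^2)\ge-\varepsilon^2/\kappa_2-o(\varepsilon^2).$$

**Upper bound.** Take $n=1$, $\mathcal L$ hexagonal, and the connection $\nabla$ of the symmetric vacuum from Section 1. Let $\Psi$ span $\ker\nabla_+$, with $\|\Psi\|=1$. After scaling the curvature to $I$, the reciprocal lattice is $\sqrt2\Lambda$. So (8) gives $\langle|\Psi|^4\rangle=\vartheta(1)$.

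Parallel endomorphisms commute with $\tau_1$ and $\tau_3$, so they are scalar. We can therefore solve a Poisson equation to find a Hermitian one-form $\alpha$ with
$$\nabla_1\alpha_2-\nabla_2\alpha_1=-(\Psi\Psi^*)^\circ-\tfrac t2(|\Psi|^2-1)I .$$
Put $D=\nabla-im\alpha$ and $\phi=\sqrt m\,\Psi$. Then $Q_1=O(m^3)$ and $Y-\beta+t\rho=tm+O(m^2)$. By (5),
$$\mathcal E-\mathcal E_{\rm sym}=-2\varepsilon m+\kappa_2m^2+O(m^3).$$
Taking $m=\varepsilon/\kappa_2$ proves the second expansion in Theorem 2. ∎

## 6. Exact minimizers near the lower critical field

### Reduction to finite dimensions

Fix $n$ and a lattice shape. Rescale the torus to area $2\pi n$, and put $\varepsilon=1-1/\beta$. The functional $\mathcal F_\varepsilon=\beta^{-2}(\mathcal E-\mathcal E_{\rm br})$ becomes
$$\mathcal F_\varepsilon=\big\langle2|B^\circ|^2+t^{-1}Y^2+4(1-\varepsilon)|D\phi|^2+h(1-\varepsilon)^2(1-\rho)^2\big\rangle-z/t .$$
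It is a continuous polynomial in the $W^{1,2}$ perturbation $(\mathcal A',\phi')$ of a fixed broken vacuum. By Theorem 1, $\mathcal F_0\ge0$.

Regard $\psi\in\mathcal H$ as a perturbation in the unitary gauge, and put $N=2|\psi|^2$. For any perturbation $\zeta$, define
$$I(\psi,\zeta)=\lim_{s\to0}s^{-4}\mathcal F_0(s\psi+s^2\zeta)\ge0 .$$
The limit exists because the $s^2$ term vanishes by (6), and then the $s^3$ term vanishes since $\mathcal F_0\ge0$.

Suppose $\zeta$ is in the unitary gauge, and perturbs $(\psi,p,a,c,f)$ by $(\psi',p',\alpha,c,\varphi)$. Then (6) gives
$$\begin{aligned}I=\big\langle&8|p'|^2+2|\nabla_+\psi'-\nabla_-p'|^2+(\operatorname{curl}\alpha-N)^2+t^{-1}(\operatorname{curl}(\alpha+2c))^2\\&+4|c|^2+4|\partial\varphi|^2+4h\varphi^2+4\varphi N\big\rangle.\end{aligned} \tag{20}$$

The quadratic part of $\mathcal F_0$ is $\mathfrak q=I(0,\cdot)$. Every smooth perturbation can be put in the unitary gauge by an infinitesimal gauge transformation. By (20), the null directions of $\mathfrak q$ are therefore spanned by gauge directions, constant $\alpha$, and $\mathcal H$. Constant $\alpha$ correspond to translations of the vacuum.

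Since $I(\psi,\cdot)$ is nonnegative and differs from $\mathfrak q$ by an affine function, it is constant along these null directions. So we may minimize it using (20), mode by mode:

* the terms containing $\varphi$ give $-|\hat N(k)|^2/(|k|^2+h)$;
* the terms containing $\alpha,c$ give $|\hat N(k)|^2/(|k|^2+z)$ for $k\ne0$, and $\langle N\rangle^2$ for $k=0$.

Thus
$$\min_\zeta I(\psi,\zeta)=\tfrac tz\langle N\rangle^2+\mathcal K(N). \tag{21}$$

Let $\mathcal S$ be the space of perturbations that are $L^2$-orthogonal to the gauge directions and satisfy $\langle\operatorname{tr}\mathcal A'\rangle=0$. Every state near the vacuum is equivalent to a small element of $\mathcal S$. Indeed, a small translation fixes the mean, and the implicit function theorem gives the usual relative Coulomb gauge.

On $\mathcal S$, the gauge condition controls the covariant divergence of $\mathcal A'$, so $\mathfrak q$ satisfies Gårding's inequality. Its null vectors there are smooth and form the space $\mathcal H$. Hence $\mathfrak q$ is coercive on $\mathcal S\cap\mathcal H^\perp$.

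By the implicit function theorem, for small $(\varepsilon,\psi)$ the function $\zeta\mapsto\mathcal F_\varepsilon(\psi+\zeta)$ has a unique small critical point in $\mathcal S\cap\mathcal H^\perp$. This point is a local minimum, depends smoothly on $(\varepsilon,\psi)$, and has size $O(\|\psi\|^2+|\varepsilon|\|\psi\|)$. Call the critical value $F_\varepsilon(\psi)$. Each small solution in $\mathcal S$ is determined by its component $\psi\in\mathcal H$, which is a critical point of $F_\varepsilon$.

Let $e^{i\theta}U_k$ act on the first summand of the bundle, and let the corresponding ordinary translation act on the second. These maps preserve the vacuum, $\mathcal S$ and $\mathcal F_\varepsilon$. So the reduction is equivariant, and $F_\varepsilon$ is invariant under every $e^{i\theta}U_k$. In particular it is even. By (21),
$$F_\varepsilon(\psi)=-2\varepsilon\langle N\rangle+\tfrac tz\langle N\rangle^2+\mathcal K(N)+O\big(\varepsilon^2\|\psi\|^2+|\varepsilon|\|\psi\|^4+\|\psi\|^6\big), \tag{22}$$
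with the corresponding bounds for derivatives. Small critical points therefore satisfy $\|\psi\|^2\le C\varepsilon$. By (10), as $\varepsilon\downarrow0$,
$$G_\varepsilon(\psi):=\varepsilon^{-2}F_\varepsilon(\sqrt\varepsilon\,\psi)\ \longrightarrow\ G_0(\psi)=-4\|\psi\|^2+4\kappa_1\|\psi\|^4+4\int_{1/2}^\infty R_s(\psi)\,\omega(s)\,ds \tag{23}$$
in $C^2_{\rm loc}$. The corresponding state has $\mathcal E-\mathcal E_{\rm br}=(\beta-1)^2G_\varepsilon$.

Nearby lattice shapes are included by pulling back to the fixed torus. The shape then becomes a constant metric of determinant one. The spaces $\mathcal S$ and $\mathcal H$ depend smoothly on this metric, since $\dim\mathcal H=n$ is constant. We identify them with the reference spaces by orthogonal projection, which commutes with the symmetries above. Then (23) holds jointly in $\psi$ and the shape.

Finally, this reduction captures all ground states. Suppose $\beta\downarrow1$, with $n$ fixed and the shapes converging. By (4), ground states have $\rho\to1$ and $Y\to1$ in $L^2$. Integrating (2) gives $D\phi\to0$ in $L^2$. By (R), these convergences hold with all derivatives. In the unitary gauge, then, $f\to1$, $c\to0$, $w\to0$ and $\operatorname{curl}a\to1$. After a translation and an abelian gauge transformation, the ground states converge smoothly to the fixed vacuum.

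### Proof of Theorem 3(a), and completion of Theorem 2

For $n=1$, $F_\varepsilon$ is a smooth function of $\|\psi\|^2$. By (22), it is strictly convex in that variable near zero. So it has at most one circle of small nonzero critical points, and the points of this circle give gauge-equivalent states. The point $\psi=0$ gives the broken vacuum.

For small $\beta-1>0$, ground states lie in this neighbourhood, and by Theorem 1 they are not broken vacua. This proves (a).

By (8) and (22), their energy satisfies
$$\frac{\mathcal E-\mathcal E_{\rm br}}{(\beta-1)^2}\ \longrightarrow\ -\frac1{t/z+\Theta(\Gamma)}. \tag{24}$$
Since the minimum in $\|\psi\|$ is nondegenerate, the convergence is locally $C^2$ in the shape. Taking $\Gamma=\Lambda$ gives the remaining upper bound in Theorem 2. ∎

### Proof of Theorem 3(b)

Suppose the claim fails along a sequence $\beta_j\downarrow1$. Then there are states with $n\le n_0$ and $\mathcal E\le E_{\rm hex}(\beta_j)$ that are not the hexagonal solution. We may take them to be ground states: if one is not, the ground state on its torus has energy strictly below $E_{\rm hex}(\beta_j)$.

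*Step 1: compactness.* By (19) and (24), the shortest periods stay bounded away from zero. After passing to a subsequence, $n$ is constant and the rescaled lattices converge to a lattice $\mathcal L_0$.

Apply the reduction at $\mathcal L_0$. The ground states give bounded critical points $\psi_j$ of $G_{\varepsilon_j}$. A subsequence converges to some $\psi_*$ with $G_0(\psi_*)\le-1/\kappa_1$. By (23),
$$\|\psi_*\|^2=\frac1{2\kappa_1},\qquad R_s(\psi_*)=0\quad\text{for all }s>\tfrac12 .$$

*Step 2: the ground states have a one-flux period lattice.* By Lemma 7(a), after rotating $\Lambda$, we have $U_\lambda\psi_*=c_\lambda\psi_*$ for all $\lambda\in\Lambda$. The Hessian of each $R_s$ at $\psi_*$ is nonnegative. By Lemma 7(b) and (23), the Hessian of $G_0$ at $\psi_*$ is positive definite on the real hyperplane
$$\{\psi:\operatorname{Im}(\psi_*,\psi)=0\}.$$
Multiply $\psi_j$ by a phase close to one to place it in this hyperplane. By $C^2$ convergence, for large $j$ it is the only critical point of the restricted function $G_{\varepsilon_j}$ in a fixed small ball about $\psi_*$.

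The symmetries $\bar c_\lambda U_\lambda$ preserve the function, the hyperplane and the ball. They therefore fix $\psi_j$. By equivariance, they fix the whole ground state.

Each of these symmetries is determined by the translation it covers and by the condition that it fixes $\psi_*$. So they define an action of $\Lambda^\perp/\mathcal L_0$ on the bundle, where $\Lambda^\perp=\{\lambda^\perp:\lambda\in\Lambda\}$. The ground state descends to the quotient torus, which has area $2\pi$ and one flux quantum. In the original coordinates, the shapes of these quotient tori tend to the hexagonal shape.

*Step 3: the shape is exactly hexagonal.* In any orthonormal frame, deform $\Lambda$ by $\operatorname{diag}(e^{\sigma/2},e^{-\sigma/2})$. By sixfold symmetry, the second derivative of the theta sum at $\sigma=0$ is
$$\frac12\sum_{k\in\Lambda}s|k|^2\,(s|k|^2-2)\,e^{-s|k|^2}.$$
For $s\ge\frac12$ and $k\ne0$, we have $s|k|^2\ge2\pi/\sqrt3>2$, so this is positive. By (9), the limit in (24) has positive definite Hessian at the hexagonal shape.

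For every small $\beta-1$, the hexagonal shape is a critical point of the one-flux ground-state energy. This is because that energy is invariant under the rotation of order three of the shape space about the hexagonal point. By the $C^2$ convergence in (24), the hexagonal shape is then the unique minimizer in a neighbourhood independent of $\beta$.

Our states have energy at most $E_{\rm hex}(\beta_j)$. So for large $j$ their one-flux lattices are exactly hexagonal, and they are ground states there. By part (a), they are the hexagonal solution. This contradiction proves (b). ∎
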